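\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eu}{\mathrm{e}}
\newenvironment{pf}{\noindent{\bf Proof:} }{\hfill$\Box$\medskip}

\begin{document}
\title{Universal and Robust Network Codes with Filters of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network code is universal if it can be designed without knowing the size of the network or the number of sinks. Ho, Jaggi, Vyetrenko and Xia constructed such codes. At rate $R$ and error probability $\epsilon$, their nodes at depth $\Delta$ use filters of $\Theta(R\Delta+R\log R+\log(1/\epsilon))$ bits.

We reduce this to $O(\Delta+\log(R/\epsilon))$ bits. We then give a single sequence of first-order filters, the $i$th of which has $O(\log i)$ bits, that achieves the min-cut with zero error in {\it every} acyclic network, at every rate and under every pattern of failures. A random sequence has this property with high probability, so nodes can choose their filters privately and efficiently. We prove a matching lower bound for all distributed designs. These codes use extension fields of $\F_2$. With binary time-invariant filters we obtain the same bounds on the number of taps, though not on the memory.

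The main tool is a multiplicative Schwartz--Zippel lemma. If $k$ random rational functions are substituted into a polynomial, then the probability that it vanishes while none of its partial derivatives does is exponentially small in $k$.
\end{abstract}

\section{Introduction}
Linear network codes achieve the capacity of multicast networks~\cite{ACLY,LYC,KM}, and the nodes can choose their coding coefficients independently at random~\cite{HMK}. The field from which they choose must be large in terms of the number of links and sinks. These numbers may be unknown, and they change when nodes join.

Ho, Jaggi, Vyetrenko and Xia~\cite{HJVX} removed this dependence by coding over $\F_2(z)$ and letting nodes far from the source use longer filters. Their main result~\cite[Theorem 2]{HJVX} is a code with error probability at most $\epsilon$ in which a node at depth $\Delta$, in a bounded-degree version of the network, uses random binary polynomials of degree
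\begin{equation}\label{eq:sup}
(R+1)(\Delta+1+\log R)+\Delta+\log(1/\epsilon)-1 .
\end{equation}
In a network with link set $\E$ this can be of order $R|\E|$, and so of order $|\E|^2$. Their lower bound is of order $|\E|$. They also give a zero-error code, in which the coefficient with label $i$ has degree $2^i$.

The factor $R$ in (\ref{eq:sup}) comes from a union bound. A sink may attach itself to any $R$ out of about $R2^\Delta$ links, and the Schwartz--Zippel lemma charges each failure to the randomness of a single coefficient. Our idea is to charge it to many coefficients at once. We show that whenever a code fails, some minor of its transfer matrix vanishes while {\it all} partial derivatives of that minor are non-zero. We then show that, for recursive filters, each variable contributes its own small factor to the probability of this event.

To state the results, give the coding coefficients distinct positive integer labels $i$. Labels can be assigned on the fly so that $\log i=O(\Delta+\log R)$ and $\log i=O(|\E|)$. Pre-assigned labels, which may be much shorter, work equally well.

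In Section~\ref{sec:sz} we state the multiplicative Schwartz--Zippel lemma.

In Section~\ref{sec:prob} we give two probabilistic codes that, like the code of~\cite{HJVX}, need to know only $R$ and $\epsilon$ (Theorem~\ref{thm:prob}). The first groups bits into symbols of $O(\log R)$ bits. Its $i$th filter has at most
\[
8\log i+2\log(R/\epsilon)+15=O(\Delta+\log(R/\epsilon))
\]
bits of memory, in place of (\ref{eq:sup}). The second stays in $\F_2(z)$ and has $O(\log(iR/\epsilon))$ taps. Theorem~\ref{thm:lower} shows that for $R\ge8$ every distributed design needs filters of size $\Omega(\log i)$ and $\Omega(|\E|)$ in the worst case. Thus for constant $\epsilon\le1/2$ the optimal worst-case size is $\Theta(|\E|)$, with no factor $R$.

In Section~\ref{sec:det} we remove the dependence on $R$ and $\epsilon$. We give one sequence of first-order filters, of sizes $O(\log i)$, that is correct on all networks simultaneously (Theorems~\ref{thm:all} and~\ref{thm:det}). A version over $\F_2(z)$ has $O(\log i)$ taps and degree $O(i\log i)$. Such sequences can be sampled efficiently. They can also be computed deterministically, but we have no efficient way of doing so. Theorem~\ref{thm:fir} shows that non-recursive filters must be exponentially larger to give the same guarantee.

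\subsection{Related work}
The model, the use of nested coefficient sets, and the assignment of identifiers along a tree are taken from~\cite{HJVX}. Koetter and M\'edard~\cite{KM} introduced codes that tolerate a family of failure patterns, over a field that grows with the family. Haeupler and Karger~\cite{HK} gave codes for dynamic networks that work even when the topology is chosen after the coefficients. Their coefficients have order $R\log|\V|$ bits, where $\V$ is the node set. We follow them in taking a union bound over canonical witnesses of failure and in derandomizing by search.

Memory has been used to enlarge the effective alphabet in~\cite{FRT,EF}. The adaptive convolutional codes of~\cite{GSCM} need no network parameters, but use acknowledgements from the sinks. Our codes send nothing upstream.

Explicit topology-independent coefficients are related to the derandomization of matching. Isolating weights of quasi-polynomial size are known~\cite{FGT}. Bipartite matching has recently been placed in NC~\cite{CGGRT}, and approximate block representations of gammoids can be computed in polynomial time~\cite{KK}. These works aim at explicitness and do not give coefficients of logarithmic size.

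Combining a dimension bound with B\'ezout's inequality to test polynomials goes back to Heintz and Schnorr~\cite{HS}. Our dimension bound concerns rational curves on a hypersurface in a product of lines. For the analogous question in projective space see~\cite{HRS,BV}.

\section{Notation and definitions}
\subsection{Network Model}
A network is a finite directed acyclic multigraph $(\V,\E)$ with a source $s$ and a set of sinks. We include in $\E$ a set of $R$ imaginary links entering $s$, which carry the messages. Each node numbers its incoming links and its outgoing links by {\it ports} $1,2,\ldots$.

A {\it junction} is a pair of links $(e',e)$ with $head(e')=tail(e)$. Junctions carry distinct positive integer {\it labels}, and we identify a junction with its label. All logarithms are binary, and $0<\epsilon\le1$.

\subsection{Communication Model}
Each link carries one symbol per time-step. The source generates $R$ symbols per time-step, and every sink wants all of them. We assume that the min-cut from $s$ to each sink is at least $R$. Symbols lie in a finite field of characteristic two, and a stream of symbols is written as a power series in the delay $z$.

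\subsection{Code Model}
\subsubsection{Filters}
A {\it filter} of degree $D$ over $\F_q$ is a ratio $a(z)/b(z)$ of polynomials of degree at most $D$ with $b(0)=1$. Its {\it size} is $(2D+1)\log q$, the number of bits in its coefficients. It can be run with $D$ symbols of memory and $O(D\log q+\log q)$ binary operations per transmitted bit. Its {\it taps} are the non-zero coefficients of $a$ and $b$.

A code assigns a filter $\beta_i$ to each junction $i$. The stream on link $e$ is
\[
Y_e=\sum_{i=(e',e)}\beta_iY_{e'} .
\]
A design is {\it distributed} if the choices at a node $v$ depend only on $R$, $\epsilon$ and the {\it view} of $v$. The view is the port-numbered subnetwork formed by $v$ and the nodes upstream of it, together with their out-degrees and their independent random strings. The {\it error probability} is the probability that the transform from the source to some sink has rank less than $R$.

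\subsubsection{Minors and linkages}
Give junction $i=(e',e)$ a variable $x_i$. Let $\Gamma$ be the $\E\times\E$ matrix with $x_i$ in position $(e',e)$ and zeros elsewhere. It is nilpotent, and $T=(I-\Gamma)^{-1}$ is the transfer matrix. For sets $A,B$ of $r$ links each, let
\[
P_{A,B}=\det T[A,B].
\]
We call this a {\it minor of order $r$}.

A {\it linkage} from $A$ to $B$ is a set of $r$ link-disjoint paths whose first links form $A$ and whose last links form $B$. Paths of one link are allowed. The {\it monomial} of a linkage is the product of the variables of the junctions along its paths. By the Lindstr\"om--Gessel--Viennot lemma~\cite{Lin,GV}, in characteristic two $P_{A,B}$ is the sum of the monomials of all linkages from $A$ to $B$. Different linkages have different monomials. Hence $P_{A,B}$ is multilinear, and is non-zero exactly when a linkage exists.

A code $\beta$ is {\it $r$-generic} on a network if $P(\beta)\neq0$ for every non-zero minor $P$ of order at most $r$. It is {\it generic} if this holds for all $r$. By Menger's theorem, an $R$-generic code delivers rank $\min\{R,C_v\}$ to every node $v\ne s$, where $C_v$ is the min-cut from $s$ to $v$. In particular all sinks can decode.

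\section{The Multiplicative Schwartz--Zippel Lemma}\label{sec:sz}
Let a non-zero polynomial have degree $d_i$ in $x_i$, and choose each $x_i$ independently and uniformly from a finite set $S_i$. The Schwartz--Zippel lemma~\cite{Sch,Zip}, in the form used in~\cite{HJVX}, bounds the probability of a zero by the sum $\sum_i d_i/|S_i|$. The polynomial $x_1x_2\cdots x_k$ shows that this cannot be improved much. However, at a zero of that polynomial at most one partial derivative is non-zero. For zeros at which all of them are non-zero, and for rational functions as inputs, the sum can be replaced by a product.

\begin{lemma}\label{lem:sz}
Let $D_1,\ldots,D_k$ be positive integers with sum $D$. Let $\F(\zeta)$ be an extension of a field $\F$ such that
\begin{equation}\label{eq:star}
\text{every $g\in\F[Z]$ with $g(\zeta)=0$ is divisible by $(Z-\zeta)^{D+1}$.}
\end{equation}
Let $P\in\F(\zeta)[x_1,\ldots,x_k]$ have degree at most $d_i$ in $x_i$, and let $d\ge\max\{1,\sum_i d_i\}$. Put
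\[
\beta_i=\frac{a_{i,0}+a_{i,1}\zeta+\cdots+a_{i,D_i}\zeta^{D_i}}{1+b_{i,1}\zeta+\cdots+b_{i,D_i}\zeta^{D_i}},
\]
where the $a_{i,j}$ and $b_{i,j}$ are independent and uniform in a finite non-empty set $S_i\subseteq\F$. Then
\[
\Pr\left[P(\beta)=0\ \text{ and }\ \frac{\partial P}{\partial x_i}(\beta)\ne0\text{ for all }i\right]\le\prod_{i=1}^k\left(\frac{d}{|S_i|}\right)^{D_i}.
\]
\end{lemma}
\begin{pf}
See the Appendix. The denominators are non-zero by (\ref{eq:star}).
\end{pf}

\noindent{\bf Note 1:} We use two cases, both with $\zeta=z$. If $\F$ is algebraic over $\F_2$, then $z$ is transcendental over $\F$ and (\ref{eq:star}) is trivial. If $\F=\F_2(z^L)$ with $L$ a power of two, then $z$ has minimal polynomial $Z^L-z^L=(Z-z)^L$. In this case (\ref{eq:star}) holds when $L>D$.

\noindent{\bf Note 2:} The denominators are essential. A sum of $k$ random polynomials of degree at most one over $\F_q$ vanishes with probability $q^{-2}$, whatever $k$ is.

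\section{Probabilistic designs}\label{sec:prob}
We first describe the labels and prove two facts about minors. These are used by all our designs.

\subsection{Label assignment}\label{sec:labels}
Let $\gamma(p)$ be the Elias prefix-free encoding of a positive integer $p$, of length $2\lfloor\log p\rfloor+1$~\cite{Eli}. The {\it name} of the source is the empty string. A named node $u$ sends $name(u)\gamma(p)$ on its outgoing port $p$. Every other node permanently adopts the first string it receives, with ties broken by port number. At a node $v$, the junction from incoming port $p$ to outgoing port $p'$ gets the label with binary expansion
\[
1\;name(v)\,\gamma(p)\,\gamma(p').
\]
Ports are never reused. A string of this form can be parsed in only one way, so labels are distinct, and they stay distinct as links are added or removed. Nodes that never hear from the source carry no information and are ignored.

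A name follows a path of distinct nodes, so $\log i=O(|\E|)$ for every label $i$. (In a changing network, $\E$ here counts all links that have been present.) In a static network this path is a shortest one. The virtual graph of~\cite{HJVX} has $R$ roots fed by the source, and in- and out-degrees at most two elsewhere. On that graph the labels at depth $\Delta$ therefore satisfy $\log i=O(\Delta+\log R)$. Our codes can be run on the virtual graph or on the original one. The correctness proofs use only that the labels are distinct.

\subsection{Critical minors}
Write $H(P)$ for the set of labels whose variables occur in $P$.

\begin{lemma}\label{lem:crit}
If $\beta$ is not $r$-generic, there is a non-constant minor $P$ of order at most $r$ such that $P(\beta)=0$ and $\frac{\partial P}{\partial x_i}(\beta)\ne0$ for all $i\in H(P)$.
\end{lemma}
\begin{pf}
Number the links so that $\tau(e')<\tau(e)$ for every junction $(e',e)$. Among the pairs $(A,B)$ of order at most $r$ with $P_{A,B}\ne0$ and $P_{A,B}(\beta)=0$, choose one that minimizes
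\[
\sum_{e\in B}\tau(e)-\sum_{e\in A}\tau(e).
\]
Put $P=P_{A,B}$. It is non-zero and vanishes at $\beta$, so it is non-constant. Let $T_\beta$ be $T$ evaluated at $\beta$, and let $M=T_\beta[A,B]$. Let $\mu,\lambda$ be any non-zero vectors with $\mu^\top M=0$ and $M\lambda=0$.

Take $i=(e',e)\in H(P)$, and a linkage from $A$ to $B$ that uses this junction. Let the path through it have first link $a$ and last link $b$. Then $e'\notin B$ and $e\notin A$. We claim that
\begin{equation}\label{eq:nonzero}
\mu^\top T_\beta[A,e']\ne0\qquad\text{and}\qquad T_\beta[e,B]\lambda\ne0 .
\end{equation}
Ending the path at $e'$ gives a linkage from $A$ to $B'=(B\setminus\{b\})\cup\{e'\}$, so $P_{A,B'}\neq0$. If the first quantity in (\ref{eq:nonzero}) were zero, then $\mu^\top T_\beta[A,B']=0$, and so $P_{A,B'}(\beta)=0$. Since $\tau(e')<\tau(b)$, this contradicts minimality. For the second quantity, start the path at $e$ and use $\tau(e)>\tau(a)$ in the same way.

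By (\ref{eq:nonzero}), a single linear functional is non-zero on every non-zero vector of the left kernel of $M$. So that kernel is one-dimensional, and $\operatorname{adj}M=c\lambda\mu^\top$ with $c\ne0$. Differentiating $T=(I-\Gamma)^{-1}$ gives $\partial T[A,B]/\partial x_i=T[A,e']\,T[e,B]$. By Jacobi's formula,
\[
\frac{\partial P}{\partial x_i}(\beta)=\operatorname{tr}\bigl(\operatorname{adj}(M)\,T_\beta[A,e']\,T_\beta[e,B]\bigr)
=c\,\bigl(\mu^\top T_\beta[A,e']\bigr)\bigl(T_\beta[e,B]\lambda\bigr),
\]
which is non-zero.
\end{pf}

The next lemma lets us count minors. For a set $U$ of junctions, let $\E(U)$ be the set of links that occur in them, so that $|\E(U)|\le2|U|$.

\begin{lemma}\label{lem:count}
Let $P=P_{A,B}\ne0$ and $H(P)\subseteq U$.
\begin{enumerate}
\item[(a)] $P$ is the sum of the monomials of the linkages from $A\cap\E(U)$ to $B\cap\E(U)$ that use only junctions in $U$.
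\item[(b)] If $U=H(P)$, then $A\cap\E(U)$ consists of the links of $\E(U)$ that no junction of $U$ enters. Likewise $B\cap\E(U)$ consists of those that no junction of $U$ leaves.
\end{enumerate}
In particular, in a given network a non-zero minor $P$ is determined by $H(P)$.
\end{lemma}
\begin{pf}
Every linkage from $A$ to $B$ uses only junctions in $U$. So a link of $A\cup B$ outside $\E(U)$ is a one-link path in every linkage, and lies in $A\cap B$. Removing these paths is a bijection onto the linkages in (a), and it preserves monomials.

For (b), no linkage has a junction entering a link of $A$. A link of $\E(U)\setminus A$ lies on some linkage and does not start its path, so a junction of $U$ enters it. The argument for $B$ is symmetric.
\end{pf}

\subsection{Strongly universal designs}
In both codes below, all coefficients are chosen independently and uniformly.

\medskip
\noindent{\bf LMP($\epsilon$) (Low-Memory Probabilistic) Code:}
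\begin{itemize}
\item Symbols lie in $\F_q$, where $q$ is the least power of two with $q\ge\max\{2,R^2\}$.
\item Junction $i$ uses a random filter of degree $D_i$ over $\F_q$, where $D_i$ is the least integer with $q^{D_i}\ge(100i^4/\epsilon)^2$.
\end{itemize}

\noindent{\bf SBP($\epsilon$) (Sparse Binary Probabilistic) Code:}
\begin{itemize}
\item Symbols are bits. Let $L$ be the least power of two greater than $R$.
\item Junction $i$ draws binary polynomials $f,g,h$ of degree less than $\ell_i=\lceil\log(100Ri^4/\epsilon)\rceil$, and uses
\begin{equation}\label{eq:sparse}
\beta_i=\frac{f(z^L)+z\,g(z^L)}{1+z\,h(z^L)} .
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:prob}
On any network, each of {\bf LMP($\epsilon$)} and {\bf SBP($\epsilon$)} is $R$-generic with probability at least $1-\epsilon$. In particular its error probability is at most $\epsilon$, whatever the number of sinks.
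\end{theorem}
\begin{pf}
For a non-constant minor $P$ of order at most $R$, let $J(P)$ consist of the $\min\{R,|H(P)|\}$ largest labels in $H(P)$. Let $E_P$ be the event that $P(\beta)=0$ and $\frac{\partial P}{\partial x_i}(\beta)\ne0$ for all $i\in J(P)$. By Lemma~\ref{lem:crit} it suffices to bound $\sum_P\Pr[E_P]$, where the sum is over distinct polynomials.

Condition on the filters outside $J(P)$. What remains of $P$ is multilinear in at most $R$ variables, so Lemma~\ref{lem:sz} applies with $d=R$. For {\bf LMP}, take $\F=S_i=\F_q$. Variable $i$ then contributes the factor $(R/q)^{D_i}\le q^{-D_i/2}$. For {\bf SBP}, take $\F=\F_2(z^L)$ and $D_i=1$, and let $S_i$ be the set of polynomials in $z^L$ of degree less than $\ell_i$. Here $D\le R<L$, and variable $i$ contributes $R2^{-\ell_i}$. In both cases
\begin{equation}\label{eq:EP}
\Pr[E_P]\le\prod_{i\in J(P)}\frac{\epsilon}{100i^4}.
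\end{equation}

Next we count the polynomials $P$ with a given set $J(P)=J$. If $|J|<R$, then $H(P)=J$ and there is at most one. Suppose $|J|=R$, and let $m=\min J$. Then $H(P)$ lies in the set $U$ formed by $J$ and all labels less than $m$. We have $|U|\le m+R-1\le mR$. By Lemma~\ref{lem:count}(a), $P$ is determined by two subsets of $\E(U)$, each of size at most $R$. The number of choices is at most
\[
\left(\sum_{j\le R}\binom{2mR}{j}\right)^2\le(2\eu m)^{2R}\le\prod_{i\in J}30i^2 .
\]
Put $u_i=0.3\epsilon/i^2$, so that $\sum_iu_i<\epsilon/2$. Combining the count with (\ref{eq:EP}), we find that $\sum_P\Pr[E_P]$ is at most
\begin{equation}\label{eq:sum}
\sum_{J\ne\emptyset}\ \prod_{i\in J}u_i=\prod_{i\ge1}(1+u_i)-1\le \eu^{\epsilon/2}-1<\epsilon ,
\end{equation}
where $J$ ranges over the finite sets of positive integers.
\end{pf}

\subsection{Robustness}
A filter depends only on $R$, $\epsilon$, its label and local randomness, and labels never change. So no existing filter changes when nodes join or leave. Theorem~\ref{thm:prob} applies to the new network, provided the changes are independent of the filters.

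One can also protect against all failures of up to $t$ links at once, by using $R+t$ in place of $R$ when choosing the filters. The proof then shows that the code is $(R+t)$-generic with probability at least $1-\epsilon$. This suffices, because deleting a set $\Phi$ of links disjoint from $A\cup B$ turns $P_{A,B}$ into the minor $P_{A\cup\Phi,B\cup\Phi}$ of the original network. Section~\ref{sec:det} handles arbitrary changes.

\subsection{Complexity analysis}
In {\bf LMP}, filter $i$ has memory
\[
D_i\log q\le2\log(100i^4/\epsilon)+\log q\le8\log i+2\log(R/\epsilon)+15
\]
bits. Its size and its cost per transmitted bit are of the same order. In {\bf SBP}, filter $i$ has at most $3\ell_i+1$ taps, so it costs $O(\log(iR/\epsilon))$ additions per bit. Its degree is at most $2R\ell_i$.

We now show that the size achieved by {\bf LMP} is order-optimal for constant $\epsilon$. As in~\cite[Theorem 3]{HJVX}, we use the fact that a node cannot tell a thin tree from a full one. The argument there has the tree forward the messages, so that the leaves must use different coefficients. A general design may code inside the tree, so we use an obstruction that does not depend on what the tree does.

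\begin{theorem}\label{thm:lower}
Let $R\ge8$, and consider a distributed design with error probability at most $1/2$ on every network. For every $h\ge1$ there is a network with $O(h+R)$ links, and labels of $O(h+\log R)$ bits, on which with positive probability the design uses a filter of size greater than $(h-8)/512$.
\end{theorem}
\begin{pf}
Put $N=2^h$. Take a complete binary tree with $2N$ leaves, with each edge replaced by eight parallel links. The source has eight links to the root and $R-8$ links to a {\it hub}. Each leaf has one link to its own {\it relay}, and each relay has two outgoing ports. Split the relays into sets $U$ and $W$ of size $N$. For $u\in U$, $w\in W$ and $p,p'\in\{1,2\}$, the {\it mixer} $(u,p,w,p')$ is a potential node with one outgoing link. Its first input comes from port $p$ of $u$, and its second from port $p'$ of $w$. Unused outgoing links end at dummy nodes.

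For each mixer form a small network as follows. Keep the mixer, the nodes upstream of it, and all their outgoing links with their heads. One of the retained tree nodes is not upstream of the mixer. Make it the sink, and give it $R-8$ links from the hub. This network has $O(h+R)$ links and labels of $O(h+\log R)$ bits. Suppose that on all these networks, all filters almost surely have size at most an integer $\sigma$. There are at most $\sum_{t\le\sigma}t2^t\le4^\sigma$ such filters. We show that $\sigma>(h-8)/512$.

Give independent random strings to the source, the tree nodes, the relays and all $4N^2$ potential mixers. The view of a relay or mixer is the same in every network we build, so this fixes all their filters at once. Let $Y_u$ be the input of relay $u$. The mixer $(u,p,w,p')$ outputs $\alpha Y_u+\alpha'Y_w$, where each of $\alpha,\alpha'$ is a product of two filters of size at most $\sigma$. Color the pair $(u,w)$ by the list of its four pairs $(\alpha,\alpha')$, indexed by $(p,p')$. There are at most $M=2^{32\sigma}$ colors.

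Given distinct relays $u_1,\ldots,u_4\in U$ and $w_1,\ldots,w_4\in W$, put $w_0=w_4$ and install eight mixers with the following ports $(p,p')$:
\[
\begin{array}{c|cccc}
 & j=1&j=2&j=3&j=4\\\hline
(u_j,w_{j-1})&(1,1)&(2,2)&(2,1)&(1,2)\\
(u_j,w_j)&(2,1)&(1,2)&(1,1)&(2,2)
\end{array}
\]
Each port of the eight relays is used once. Connect these mixers to a new sink, which also gets $R-8$ links from the hub. Its min-cut is $R$.

The relays and mixers form a single cycle. So the determinant of the map from the eight relay inputs to the eight mixer outputs is, up to sign,
\[
\prod_{\text{row 1}}\alpha\prod_{\text{row 2}}\alpha'-\prod_{\text{row 1}}\alpha'\prod_{\text{row 2}}\alpha .
\]
Each row of the table contains each port pair once. Hence, if the eight pairs of relays have the same color, the determinant is zero and the sink cannot decode.

Fix the random strings. Let $G$ be the real $N\times N$ zero-one matrix of the most frequent color. Its largest singular value is at least $N/M$. If the $u_j$ and $w_j$ are drawn independently and uniformly, all eight pairs therefore have this color with probability
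\[
\operatorname{tr}\bigl((GG^\top)^4\bigr)/N^8\ge M^{-8}.
\]
Draw $2M^8$ such tuples independently. The probability that none is monochromatic is at most $\eu^{-2}$. The probability that some relay is drawn twice is at most $64M^{16}/N$.

Suppose $N\ge256M^{16}$. Then with probability at least $1-\eu^{-2}-1/4>1/2$, all the relays drawn are distinct and some tuple is monochromatic. By averaging, there is a fixed list of tuples of distinct relays that contains a monochromatic tuple with probability greater than $1/2$ over the random strings. Installing its mixers and sinks gives a network with error probability greater than $1/2$, a contradiction. Hence $2^h<2^{8+512\sigma}$.
\end{pf}

For $h\ge\log R$ this bound is of the order of the length of the longest label. For $h\ge R$ it is $\Omega(|\E|)$.

\section{Deterministic designs}\label{sec:det}
Call a sequence of filters $\beta_1,\beta_2,\ldots$ {\it universally generic} if it is generic on every network, under every assignment of distinct labels. Such a sequence is a zero-error code for all rates and all sinks. It remains so if an adversary who knows the filters adds and removes nodes and links. We show that random sequences are universally generic, and then remove the randomness.

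\subsection{Patterns}
A {\it pattern} on a finite non-empty set $U$ of labels is an acyclic directed graph without isolated vertices whose arcs are labeled bijectively by $U$. Vertices stand for links and arcs for junctions. Consider the systems of vertex-disjoint paths that start at exactly the vertices of in-degree zero and end at exactly the vertices of out-degree zero. The {\it polynomial} $P$ of the pattern is the sum of their monomials. The pattern is {\it critical} for $\beta$ if $P(\beta)=0$ and $\frac{\partial P}{\partial x_i}(\beta)\neq0$ for all $i\in U$.

\begin{lemma}\label{lem:pattern}
A sequence with no critical pattern is universally generic. Up to isomorphism there are at most $\prod_{i\in U}4i^2$ patterns on $U$.
\end{lemma}
\begin{pf}
By Lemma~\ref{lem:count}, a non-constant minor $P$ of any network is the polynomial of a pattern on $H(P)$. The first claim now follows from Lemma~\ref{lem:crit}.

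Let $k=|U|$. A pattern is determined by the partition of the $2k$ ends of its arcs into vertices. There are at most $(2k)!\le4^k(k!)^2$ partitions. Finally $k!\le\prod_{i\in U}i$, since the labels are distinct.
\end{pf}

\subsection{Codes for all networks at once}
Let $\F_\infty$ be the union of the tower $\F_2\subset\F_4\subset\F_{16}\subset\cdots$ of quadratic extensions. Again all coefficients are chosen independently and uniformly.

\medskip
\noindent{\bf FOA($\epsilon$) (First-Order, All networks) Code:}
\begin{itemize}
\item Let $\ell_i$ be the least power of two with $2^{\ell_i}\ge40i^5/\epsilon$.
\item Junction $i$ draws $a_0,a_1,b_1\in\F_{2^{\ell_i}}$ and uses $\beta_i=(a_0+a_1z)/(1+b_1z)$.
\end{itemize}

\noindent{\bf SBA($\epsilon$) (Sparse Binary, All networks) Code:}
\begin{itemize}
\item Let $L_i$ be the least power of two greater than $i$.
\item Junction $i$ uses (\ref{eq:sparse}) with $L=L_i$ and $\ell_i=\lceil\log(200i^9/\epsilon^2)\rceil$.
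\end{itemize}

\begin{theorem}\label{thm:all}
Each of {\bf FOA($\epsilon$)} and {\bf SBA($\epsilon$)} is universally generic with probability greater than $1-\epsilon$.
\end{theorem}
\begin{pf}
Put $\theta_i=\epsilon/(14i^4)$. We claim that a fixed pattern on $U$ is critical with probability at most $\prod_{i\in U}\theta_i$. Let $k=|U|$.

For {\bf FOA}, apply Lemma~\ref{lem:sz} with $\F=\F_\infty$, $S_i=\F_{2^{\ell_i}}$, $D_i=1$ and $d=k$. Since $k^k\le\eu^kk!\le\prod_{i\in U}\eu i$, the probability is at most
\[
\prod_{i\in U}\frac{k}{2^{\ell_i}}\le\prod_{i\in U}\frac{\eu i}{2^{\ell_i}}\le\prod_{i\in U}\theta_i .
\]

For {\bf SBA}, let $J$ consist of the $\lceil k/2\rceil$ largest labels of $U$, and condition on the filters outside $J$. Let $m=\min J$. Then $m\ge\lfloor k/2\rfloor+1\ge|J|$, so $L_m>|J|$. Also $L_m$ divides $L_i$ for all $i\in J$. Lemma~\ref{lem:sz} therefore applies with $\F=\F_2(z^{L_m})$, $D_i=1$ and $d=|J|$. It gives the bound
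\[
\prod_{i\in J}\frac{i}{2^{\ell_i}}\le\prod_{i\in J}\theta_i^2\le\prod_{i\in U}\theta_i .
\]
The last step holds because the $\theta_i$ are decreasing and less than one, and $|J|\ge|U\setminus J|$. This proves the claim.

Now $4i^2\theta_i\le u_i=0.3\epsilon/i^2$. By Lemma~\ref{lem:pattern} and (\ref{eq:sum}), the probability that any pattern is critical is less than $\epsilon$.
\end{pf}

\subsection{General zero-error codes}
\begin{theorem}\label{thm:det}
There is a computable universally generic sequence in $\F_\infty(z)$ whose $i$th filter has degree one and size at most $6\log(40i^5)$. There is also one in $\F_2(z)$ whose $i$th filter has $O(\log(2i))$ taps and degree $O(i\log(2i))$.
\end{theorem}
\begin{pf}
We apply the method of conditional probabilities to {\bf FOA($1$)} or {\bf SBA($1$)}. Every outcome satisfies the stated bounds. Let $E$ be the event that some pattern is critical, so that $\Pr[E]<1$. Let $E_M$ be the event that some pattern with labels at most $M$ is critical. It is a decidable condition on $\beta_1,\ldots,\beta_M$. The proof of Theorem~\ref{thm:all} gives
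\[
\Pr[E\setminus E_M]\le\Bigl(\sum_{i>M}u_i\Bigr)\prod_{i\ge1}(1+u_i)\le1/M .
\]
For a choice $\omega$ of the first few filters, the computable number
\[
p_M(\omega)=\Pr[E_M\mid\omega]+\frac1{M\Pr[\omega]}
\]
is thus an upper bound on $\Pr[E\mid\omega]$, and it converges to that value as $M\to\infty$.

If $\Pr[E\mid\omega]<1$, then some extension $\omega'$ of $\omega$ by one filter has the same property. We find one by trying $M=1,2,\ldots$ until some extension has $p_M(\omega')<1$. Repeating this defines an infinite sequence. It lies in no $E_M$, since otherwise its first $M$ filters would give $E$ conditional probability one. So it has no critical pattern.
\end{pf}

Every node can run this algorithm by itself. With the labels of Section~\ref{sec:labels}, this is a deterministic distributed zero-error design.

\subsection{Complexity analysis}
The first sequence in Theorem~\ref{thm:det} has sizes $O(\log(2i))=O(|\E|)$. By Theorem~\ref{thm:lower} this is order-optimal, even among designs that know $R$ and may fail with probability $1/2$.

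If a network has $N$ junctions labeled $1,\ldots,N$, then filters of size $O(\log N)$ tolerate all failure patterns together. This is impossible for memoryless codes, and for polynomial coefficients such as those of~\cite{HJVX}.

\begin{theorem}\label{thm:fir}
There is a network with $R=1$ and $2N$ junctions with the following property. If a code uses polynomials of degree at most $D$ over $\F_{2^\ell}$, and works under every set of link failures that leaves the sink connected to the source, then $(2D+1)\ell\ge N$.
\end{theorem}
\begin{pf}
Join the source to a node by $N$ parallel links, and join that node to the sink by one link. The gain of each of the $N$ paths is a polynomial of degree at most $2D$. The transform to the sink is the sum of the gains of the surviving paths. No non-empty sum may vanish, so the gains are linearly independent over $\F_2$. They lie in a space of dimension $(2D+1)\ell$.
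\end{pf}

\section{Implementation issues}
Table~\ref{tab} compares the designs.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Code & Uses $R$ & Correct on & Operations per bit & Memory\\\hline
SUP~\cite{HJVX} & yes & a fixed network & $O(R\Lambda)$ & $O(R\Lambda)$ bits\\\hline
C3-P0~\cite{HJVX} & no & all networks & $O(1)$ & $2^i$ bits\\\hline
{\bf LMP} & yes & a fixed network & $O(\Lambda)$ & $O(\Lambda)$ bits\\\hline
{\bf SBP} & yes & a fixed network & $O(\Lambda)$ & $O(R\Lambda)$ bits\\\hline
{\bf FOA} & no & all networks & $O(\log i)$ & one packet\\\hline
{\bf SBA} & no & all networks & $O(\log i)$ & $O(i\log i)$ bits\\\hline
\end{tabular}
\caption{Cost of the filter with label $i$ at depth $\Delta$, for constant $\epsilon$. Here $\Lambda=\Delta+\log R$ and $\log i=O(\Lambda)$.}
\label{tab}
\end{table}

In {\bf FOA}, different nodes use different fields of the tower. Let the packet length $n$ be a power of two, regard a packet as one symbol of $\F_{2^n}$, and let $z$ be a delay of one packet. Build a basis of each $\F_{2^{2\ell}}$ by listing the basis of $\F_{2^\ell}$, followed by its multiple by a fixed element outside $\F_{2^\ell}$. Nim arithmetic~\cite{Con} is an explicit instance. Multiplication by an element of $\F_{2^\ell}$ then acts separately on each $\ell$-bit segment of a packet. So each node computes only in its own small field, and the whole code is linear over $\F_{2^n}(z)$.

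The filters of {\bf FOA} do not depend on $n$. To run them one needs $n\ge\ell_i$ for the labels in use, that is, packets a constant factor longer than the labels when $\epsilon$ is constant. The other three codes place no condition on the packet length.

A sink must learn the upstream junctions and their filters. This information is sent once for each topology, and its length does not depend on the length of the message. Filters are reset when the topology changes.

Let $\delta$ be the sum of the degrees of the filters upstream of a sink. By multilinearity, a non-zero minor of its transfer matrix is a polynomial of degree at most $\delta$ divided by the product of the denominators. So the minor vanishes at $z=0$ to order at most $\delta$. By Cramer's rule, $t+\delta$ time-steps of output determine $t$ time-steps of input. All four codes therefore stream at rate exactly $R$, with delay at most $\delta$. Our savings concern the coding nodes. We claim no improvement in decoding cost or delay.

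\section{Discussion}
For $R\ge8$, the optimal worst-case size of the filters in a universal distributed code is of the order of the length of their labels. There is no extra factor for the rate, and none for zero error or for arbitrary changes of topology.

We leave two questions open. The first is whether time-invariant filters over $\F_2$ itself can have degree $O(\Delta+\log(R/\epsilon))$. Our binary codes have this many taps but larger degree, because Lemma~\ref{lem:sz} needs coefficient sets larger than the number of variables. The second is whether the $i$th filter of a universally generic sequence can be written out deterministically in time polynomial in $i$. This would give deterministic polynomial-time representations of transversal matroids, which are not known~\cite{KK}.

\appendix
Throughout, $\K$ is an algebraically closed field. We use two standard facts about affine varieties over $\K$.

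{\it Leading forms.} Give the variables positive integer weights, and let $g_j$ be the part of highest weight of a polynomial $f_j$. Then the common zero set of the $f_j$ has dimension at most that of the $g_j$. Indeed, the associated graded ring of $\K[x]/(f_j)$ is a quotient of $\K[x]/(g_j)$, and dimension is the growth exponent of the filtration by weight.

{\it B\'ezout's inequality}~\cite{Hei}. Let $W$ be irreducible, and let $f$ have degree at most $d$ and not vanish identically on $W$. Then the components of $W\cap\{f=0\}$ have dimension $\dim W-1$, and their degrees sum to at most $d\deg W$. Starting from $\K^N$ and imposing one equation at a time, it follows that the components $W$ of a set defined by equations of degree at most $d$ satisfy
\begin{equation}\label{eq:bezout}
\sum_W\deg(W)\,d^{-\operatorname{codim}W}\le1 .
\end{equation}

\subsection{A dimension bound}
\begin{lemma}\label{lem:dim}
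Let $Q\in\K[[w]][x_1,\ldots,x_k]$, and let $D_1,\ldots,D_k$ be positive integers with sum $D$. Consider the power series
\[
\phi_i=y_i+\xi_i,\qquad
\xi_i=\frac{c_{i,1}w+\cdots+c_{i,D_i}w^{D_i}}{1+h_{i,1}w+\cdots+h_{i,D_i}w^{D_i}} .
\]
The set of $(y,c,h)\in\K^{k+2D}$ such that
\[
Q(\phi)\equiv0\pmod{w^{D+1}}\qquad\text{and}\qquad\frac{\partial Q}{\partial x_i}(\phi)\not\equiv0\pmod w\ \text{ for all }i
\]
has codimension at least $D$.
\end{lemma}
\begin{pf}
It suffices to fix $y$ and show that the solutions $(c,h)\in\K^{2D}$ have dimension at most $D$. The constant term $\nu_i$ of $\frac{\partial Q}{\partial x_i}(\phi)$ depends only on $y$, and we may assume that every $\nu_i$ is non-zero.

We first reduce to a linear $Q$. Give $h_{i,j}$ weight $2j$ and $c_{i,j}$ weight $2j-1$. The coefficient of $w^m$ in $\xi_i$ is then homogeneous of weight $2m-1$. Expand $Q(y+\xi)$ in $w$ and the $\xi_i$. A term consisting of $w^t$ times $r\ge1$ factors $\xi_i$ contributes weight $2(m-t)-r$ to the coefficient of $w^m$. Terms with $r=0$ contribute constants. So for $m\ge1$, the part of highest weight in the coefficient of $w^m$ comes from $t=0$ and $r=1$. It is the coefficient of $w^m$ in $\sum_i\nu_i\xi_i$, which is a non-zero polynomial. By the fact on leading forms, it suffices to show that
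\begin{equation}\label{eq:linear}
\sum_i\nu_i\xi_i\equiv0\pmod{w^{D+1}}
\end{equation}
defines a set of dimension at most $D$.

Put $v=1/w$. Then $\xi_i=C_i(v)/H_i(v)$, where
\[
H_i=v^{D_i}+h_{i,1}v^{D_i-1}+\cdots+h_{i,D_i},\qquad C_i=c_{i,1}v^{D_i-1}+\cdots+c_{i,D_i}.
\]
For $1\le\rho\le D$, consider the $h$ for which $\prod_iH_i$ has exactly $\rho$ distinct roots. They form a set of dimension at most $\rho$, because the roots determine $h$ up to finitely many choices.

Fix such an $h$. The left side of (\ref{eq:linear}) is a linear function of $c$. If $\alpha$ is a root of $H_i$, take $C_i=H_i/(\nu_i(v-\alpha))$ and let the other numerators be zero. This shows that the image of the linear function contains
\[
\frac1{v-\alpha}=w+\alpha w^2+\alpha^2w^3+\cdots .
\]
By the Vandermonde determinant, these $\rho$ series are linearly independent modulo $w^{D+1}$. So the solutions $c$ of (\ref{eq:linear}) have dimension at most $D-\rho$. For every $\rho$, the total dimension is at most $\rho+(D-\rho)=D$.
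\end{pf}

\subsection{Counting points in a non-uniform grid}
A {\it $j$-slice} of $\K^N$ is a copy of $\K^j$ obtained by fixing the last $N-j$ coordinates.

\begin{lemma}\label{lem:grid}
Let $V\subseteq\K^N$ be defined by equations of degree at most $d$, where $d\geq1$, and let $O$ be Zariski open. Let $0=\kappa_0\le\cdots\le\kappa_N$, and suppose that $V\cap O$ has codimension at least $\kappa_j$ in every $j$-slice that it meets. Let $p_1,\ldots,p_N$ be independent and uniform in subsets of $\K$ of sizes $t_1\ge\cdots\ge t_N\ge d$. Then
\[
\Pr[p\in V\cap O]\le\prod_{j=1}^N(d/t_j)^{\kappa_j-\kappa_{j-1}} .
\]
\end{lemma}
\begin{pf}
Put $\pi_j=\prod_{l\le j}t_l^{\kappa_{l-1}-\kappa_l}$ and $t_0=t_1$. Let $W\subseteq V$ be an irreducible closed subset of a $j$-slice that meets $O$, and let $c$ be its codimension in the slice. Since $W\cap O$ is dense in $W$, we have $c\ge\kappa_j$. We claim that the point of the slice with coordinates $p_1,\ldots,p_j$ lies in $W\cap O$ with probability at most
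\begin{equation}\label{eq:claim}
\deg(W)\,\pi_j\,t_j^{\kappa_j-c}.
\end{equation}
This is trivial for $j=0$. For $j\ge1$, (\ref{eq:claim}) equals $\deg(W)\pi_{j-1}t_j^{\kappa_{j-1}-c}$, and we use induction.

Suppose the $j$th coordinate is constant on $W$. Then $p_j$ takes this value with probability at most $1/t_j$, and $W$ has codimension $c-1\ge\kappa_{j-1}$ in a $(j-1)$-slice. The probability is at most
\[
t_j^{-1}\deg(W)\,\pi_{j-1}\,t_{j-1}^{\kappa_{j-1}-(c-1)} .
\]
The last exponent is not positive and $t_{j-1}\ge t_j$, so this is at most (\ref{eq:claim}).

Otherwise fix $p_j$. The components of the corresponding hyperplane section of $W$ have codimension $c$ in a $(j-1)$-slice, and their degrees sum to at most $\deg W$. Summing over those that meet $O$ gives at most $\deg(W)\pi_{j-1}t_{j-1}^{\kappa_{j-1}-c}$. This too is at most (\ref{eq:claim}), which proves the claim.

Now apply the claim with $j=N$ to the components of $V$ that meet $O$. Since $t_N^{\kappa_N-c}\le d^{\kappa_N-c}$, inequality (\ref{eq:bezout}) bounds the sum by $\pi_Nd^{\kappa_N}$, as required.
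\end{pf}

\subsection{Proof of Lemma~\ref{lem:sz}}
Variables with $|S_i|<d$ contribute factors greater than one to the bound, so we may condition on them and discard their derivative conditions. After reordering, we may thus assume $|S_1|\ge\cdots\ge|S_k|\ge d$.

Let $\K$ be an algebraic closure of $\F(\zeta)$. After multiplying $P$ by a non-zero scalar, we can write $P(x)=Q(\zeta;x)$, where $Q\in\F[Z][x_1,\ldots,x_k]$ has degree at most $d_i$ in $x_i$. Put $a_i(Z)=\sum_ja_{i,j}Z^j$ and $b_i(Z)=1+\sum_{j\ge1}b_{i,j}Z^j$. Regard their coefficients as coordinates on $\K^{k+2D}$, listed in blocks $i=1,\ldots,k$. Define the polynomial
\[
G(Z)=Q\!\left(Z;\frac{a_1(Z)}{b_1(Z)},\ldots,\frac{a_k(Z)}{b_k(Z)}\right)\prod_ib_i(Z)^{d_i}.
\]
Its coefficients have degree at most $d$ in the coordinates. Let $V$ be the set on which $(Z-\zeta)^{D+1}$ divides $G$. It is defined by equations of degree at most $d$. Let $O$ be the open set on which all $b_i(\zeta)$ are non-zero and all partial derivatives of $P$ are non-zero at $(a_i(\zeta)/b_i(\zeta))_i$.

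If the event in Lemma~\ref{lem:sz} occurs, then $G\in\F[Z]$ and $G(\zeta)=0$. By (\ref{eq:star}), the random point then lies in $V\cap O$.

Fix the blocks after the $j$th at any values in $\K$ with $b_i(\zeta)\ne0$, and put $w=Z-\zeta$. The fixed ratios $a_i/b_i$ are power series in $w$. Substituting them turns $Q$ into an element of $\K[[w]][x_1,\ldots,x_j]$. For $i\le j$, dividing $a_i$ and $b_i$ by $b_i(\zeta)$ and splitting off the value at $w=0$ puts $a_i/b_i$ in the form $\phi_i$ of Lemma~\ref{lem:dim}. On $O$ this change of coordinates is a morphism. It is injective, because the condition $b_i(0)=1$ recovers the scaling. It maps the slice of $V\cap O$ into the set described in Lemma~\ref{lem:dim} for $D_1,\ldots,D_j$. Hence this slice has codimension at least $D_1+\cdots+D_j$.

A slice that also leaves part of block $j+1$ free is fibered by slices of the kind just treated, so it satisfies the same bound. We may therefore apply Lemma~\ref{lem:grid} with a sequence $\kappa$ that increases by $D_i$ at the last coordinate of block $i$ and is otherwise constant. The result is $\prod_i(d/|S_i|)^{D_i}$.
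\hfill$\Box$

\end{document}
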